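# Low complexity in algebraic subshifts: a complete classification and an undecidability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kari and Moutot proved that if a Laurent polynomial $f$ over $\mathbb F_p$ has line polynomial factors in at most one direction, then every configuration that is annihilated by $f$ and has low complexity for some finite shape is periodic. They asked which $f$ have this property. We answer the question over every finite field, and we also find the exact range of their theorem on integer annihilators. They further asked whether emptiness is decidable for planar subshifts given by at most $|D|$ allowed patterns of an arbitrary shape $D$. We show that it is not, even with $|D|^{1/2+\varepsilon}$ patterns and inside a fixed algebraic subshift with three directions. Both the exponent $1/2$ and the number three are optimal.

## 1. Introduction

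A *configuration* is a map $c$ from $\mathbb Z^2$ to a finite alphabet. It is *periodic* if it has a nonzero period, and *doubly periodic* if it has two independent periods. A *shape* is a finite nonempty set $D\subset\mathbb Z^2$, and
$$\mathcal L_D(c)=\{(c(z+t))_{z\in D}:t\in\mathbb Z^2\}$$
is the set of $D$-patterns of $c$. We say that $c$ has *low complexity* if $|\mathcal L_D(c)|\le |D|$ for some shape $D$. For a set $\mathcal A$ of patterns on $D$, let
$$\Sigma(D,\mathcal A)=\{c:\mathcal L_D(c)\subseteq\mathcal A\}.$$
This is a subshift of finite type (SFT).

Let $K$ be a finite field and $R=K[X^{\pm1},Y^{\pm1}]$. The monomial $\mathbf X^{(i,j)}=X^iY^j$ acts on $K^{\mathbb Z^2}$ by $(\mathbf X^uc)(z)=c(z-u)$. For $0\ne f\in R$, the *algebraic subshift* defined by $f$ is $X_f=\{c:fc=0\}$. It has the *generalized Nivat property* if all its low complexity elements are periodic.

A *line polynomial* in the primitive direction $u$ is a monomial times $\phi(\mathbf X^u)$, where $\phi$ is a nonconstant polynomial in one variable with $\phi(0)\neq0$. Every nonzero $f$ factors as
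$$f=f_0\,\ell_1\cdots\ell_m,\qquad \ell_i=\phi_i(\mathbf X^{u_i}),\qquad \phi_i(0)\neq0,\qquad d_i=\deg\phi_i\ge1,\tag{1}$$
where the $u_i$ are primitive and pairwise nonparallel, and $f_0$ has no line polynomial factor.

### Previous results

Kari and Moutot [KM1] proved the generalized Nivat property for $K=\mathbb F_p$ and $m\le1$. Their main theorem is stronger. Write $\tilde c$ for the lift of $c$ to $\{0,\dots,p-1\}\subset\mathbb Z$. If $m\le1$, then every $c\in X_f$ for which $\tilde c$ has a nonzero annihilator over $\mathbb Z$ is periodic. For $m\ge2$ they treated two polynomials over $\mathbb F_2$: the property holds for $(1+X)(1+Y)$ and fails for $(1+X^2)(1+Y^2)$. They asked three questions.

1. Which algebraic subshifts have the generalized Nivat property?
2. Can it fail for a reason other than the support of $f$ lying in a proper sublattice?
3. Is emptiness of $\Sigma(D,\mathcal A)$ decidable when $|\mathcal A|\le|D|$?

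Kari [Ka] also asked whether every nonempty such SFT contains a periodic configuration.

Most related work concerns rectangles or convex shapes. Nivat's conjecture says that $|\mathcal L_D(c)|\le|D|$ for a rectangle $D$ forces periodicity. Cyr and Kra [CK] proved this under the bound $|D|/2$, and Szabados [Sz] proved it for sums of two periodic configurations. Kari and Moutot [KM2] answered Question 3 positively for convex $D$. Neither Nivat's conjecture nor its convex version settles the questions above, which concern arbitrary shapes.

For arbitrary shapes, Bhattacharya [Bh] proved decidability and the existence of periodic points in the special case of translational tilings of $\mathbb Z^2$ by one tile. That special case is undecidable in higher dimensions [GT], already in dimension three [DL]. Khetan [Kh] constructed a planar configuration that has low complexity for a shape of full affine span and has no periodic point in its orbit closure. The associated tiling SFT does contain periodic points. To my knowledge, the classification problem and the planar decision problem have remained open.

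### New results

**Theorem A.** *Let $K$ be any finite field and let $f$ be as in (1). Then $X_f$ has the generalized Nivat property if and only if*
$$d_i\,d_j\,|\det(u_i,u_j)|=1\quad\text{for all } i\ne j.\tag{$*$}$$

Under $(*)$ the vectors $u_i$ are distinct and nonzero modulo 2, so $m\le3$. Thus $(*)$ says that either $m\le1$ or, up to a unit and a change of basis of $\mathbb Z^2$, the product $\ell_1\cdots\ell_m$ is
$$(X-\alpha)(Y-\beta)\qquad\text{or}\qquad (X-\alpha)(Y-\beta)(XY-\gamma),\qquad \alpha,\beta,\gamma\in K^\times.$$
The factor $f_0$ is arbitrary. This answers Question 1.

It also answers Question 2. Over $\mathbb F_2$ the property fails for $(1+X+X^2)(1+Y)$. The support of this polynomial is a full rectangle, and all its proper divisors have the property.

**Theorem B.** *Let $K=\mathbb F_p$. The following are equivalent.*

1. *Every $c\in X_f$ whose lift $\tilde c$ has a nonzero annihilator over $\mathbb Z$ is periodic.*
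2. *Either $m\le1$, or $p=m=2$ and $(*)$ holds.*

So the new positive cases of Theorem A with $p$ odd or $m=3$ cannot be obtained from the existence of an annihilator of $\tilde c$, which is the method of [KM1].

Let $F_N=(X^N-1)(Y^N-1)(X^N-Y^N)$, taken over $\mathbb F_2$. It has $m=3$. The next theorem answers Question 3 and Kari's question in the negative.

**Theorem C.**

1. *There are $N$, a constant $C$, and arbitrarily large shapes $D$ with sets $\mathcal A\subseteq\{0,1\}^D$, such that $|\mathcal A|\le C|D|^{1/2}$ and $\Sigma(D,\mathcal A)$ is a nonempty subset of $X_{F_N}$ with no periodic element.*
2. *For every $\varepsilon>0$ there is $N$ such that emptiness of $\Sigma(D,\mathcal A)$ is undecidable, even for binary inputs satisfying $|\mathcal A|\le|D|^{1/2+\varepsilon}$ and $\Sigma(D,\mathcal A)\subseteq X_{F_N}$.*
3. *Suppose that $|\mathcal A|\le|D|^{1/2}$, or that $|\mathcal A|\le|D|$ and $\Sigma(D,\mathcal A)\subseteq X_f$ for some $f$ with $m\le2$. Then $\Sigma(D,\mathcal A)$ is empty or contains a doubly periodic configuration. Emptiness is decidable for these inputs.*

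### Sources of ideas

The algebraic framework comes from [KS, KM1]. Pairs of configurations agreeing on a half-plane come from [BL, CK], and interleaving on sublattices comes from [Ca, KM1]. The use of last nonzero $p$-adic digits, with valuations at several primes serving as coordinates, follows Aanderaa and Lewis [AL] and Greenfeld and Tao [GT].

I recall a fibre count like the one in Step 2 of Proposition 2 from an AI-assisted proof of Nivat's conjecture announced informally in 2026. I cannot give a verified reference for it, and nothing here depends on that announcement.

## 2. Tools

We use the following known facts. A *difference binomial* is $\mathbf X^t-1$ with $t\ne0$.

**(T1)** [KS] An integer configuration of low complexity has a nonzero annihilator over $\mathbb Z$. An integer configuration with a nonzero annihilator is annihilated by a product of difference binomials.

It follows that every low complexity $c\in K^{\mathbb Z^2}$ is annihilated over $K$ by a product of difference binomials. Indeed, take coordinates in a basis of $K$ over $\mathbb F_p$, apply (T1) to the lift of each coordinate, and multiply the resulting products.

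**(T2)** [KM1, §§1 and 3] A configuration over $K$ annihilated by a line polynomial is periodic in its direction. One annihilated by two coprime nonzero polynomials is doubly periodic.

**(T3)** [BL] An infinite subshift over $\mathbb Z^2$ contains two distinct configurations that agree on an open half-plane.

To see this, take distinct elements agreeing on larger and larger discs about the origin. Translate a nearest disagreement to the origin and pass to a limit.

**(T4)** Let $a:\mathbb Z\to K$ be nonperiodic and let $N\ge1$. The closure of $\{a(\cdot+Nj):j\in\mathbb Z\}$ contains two sequences that differ at some $x_0$ and agree at all $x<x_0$.

To see this, read $a$ as a sequence of blocks of length $N$. By the Morse–Hedlund theorem [MH], arbitrarily long words of blocks have two right extensions. Now pass to a limit.

**Lemma 1.** *Let $c\in X_f$ be annihilated by a product $g$ of difference binomials. Then $c=w+h_1+\dots+h_m$, where $w$ is doubly periodic and $\ell_ih_i=0$.*

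*Proof.* Identify a configuration $c$ with the functional $r\mapsto(rc)(0)$ on $R$. This identifies $K^{\mathbb Z^2}$ with the linear dual of $R$, and $X_a$ with $(aR)^\perp$. For coprime $a,b$ we have $abR=aR\cap bR$, so
$$X_{ab}=(aR\cap bR)^\perp=(aR)^\perp+(bR)^\perp=X_a+X_b.$$
Applying this to (1) gives $c=w+\sum h_i$ with $f_0w=0$ and $\ell_ih_i=0$. The configuration $w$ is also annihilated by $g\ell_1\cdots\ell_m$. All irreducible factors of this product are line polynomials, so it is coprime to $f_0$. By (T2), $w$ is doubly periodic. ∎

## 3. A lower bound for every shape

**Proposition 2.** *Let $k\in\{2,3\}$, let $u_1,\dots,u_k\in\mathbb Z^2$ have pairwise determinants $\pm1$, and let $\alpha_i\in K^\times$. Put*
$$H_i=\{h\in K^{\mathbb Z^2}:h(z+u_i)=\alpha_ih(z)\text{ for all }z\}.$$
*Suppose $c=w+h_1+\dots+h_k$, where $w$ is doubly periodic, $h_i\in H_i$, and no $h_i$ is doubly periodic. Then $|\mathcal L_D(c)|\ge|D|+1$ for every shape $D$.*

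*Proof.* Let $\Omega$ be the orbit closure of $c$, and let $\mathcal P=\mathcal L_D(c)$. All $D$-patterns of elements of $\Omega$ lie in $\mathcal P$. If $k=2$, put $H_3=\{0\}$.

**Step 1: counting patterns modulo $H_3$.** This step is valid for any numbering of the $k$ directions.

Replacing $(u_i,\alpha_i)$ by $(-u_i,\alpha_i^{-1})$ does not change $H_i$. After such replacements and a change of basis, we may assume $u_1=(0,1)$, $u_2=(1,0)$, and, if $k=3$, $u_3=(1,1)$. Then
$$h_1(x,y)=\alpha_1^y\,a(x),\qquad h_2(x,y)=\alpha_2^x\,b(y),$$
where $a$ and $b$ are nonperiodic.

Define $E\subseteq D$ and a linear map $L=(L_e)_{e\in E}:K^D\to K^E$ as follows.

* If $k=2$, let $E=D$ and $L_e\pi=\pi(e)$.
* If $k=3$, let $E$ be the set of $e\in D$ such that $e-ju_3\in D$ for some $j\ge1$. Using the least such $j$, put $L_e\pi=\pi(e)-\alpha_3^j\,\pi(e-ju_3)$.

In both cases $L$ vanishes on all $D$-patterns of elements of $H_3$. We claim that
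$$|L(\mathcal P)|\ge|E|+1.\tag{2}$$

Choose $N\ge1$ such that $w$ is invariant under $N\mathbb Z^2$ and $\alpha_1^N=\alpha_2^N=1$. Apply (T4) to $a$, obtaining $a^0,a^1$ with first disagreement at $x_0$. Apply it to $b$, obtaining $b^0,b^1$ with first disagreement at $y_0$. Put $z_0=(x_0,y_0)$.

Translation by $(Ni,Nj)$ fixes $w$, shifts $a$ by $Ni$, and shifts $b$ by $Nj$. The integers $i$ and $j$ can be chosen independently, and $H_3$ is compact and translation invariant. Hence for each $s,t\in\{0,1\}$ there is $c^{st}\in\Omega$ with
$$c^{st}\equiv w+\alpha_1^y\,a^s(x)+\alpha_2^x\,b^t(y)\pmod{H_3}.$$
Thus $c^{st}\equiv c^{00}+s\delta_1+t\delta_2\pmod{H_3}$, where
$$\delta_1(x,y)=\alpha_1^y(a^1-a^0)(x),\qquad \delta_2(x,y)=\alpha_2^x(b^1-b^0)(y).$$
Here $\delta_1$ vanishes for $x<x_0$, $\delta_2$ vanishes for $y<y_0$, and both are nonzero at $z_0$.

For $e'\in E$, let $\pi^{st}_{e'}\in\mathcal P$ be the pattern $z\mapsto c^{st}(z-e'+z_0)$. Then
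$$L_e\pi_{e'}^{st}=L_e\pi_{e'}^{00}+sA_{ee'}+tB_{ee'},$$
where $A_{ee'}$ and $B_{ee'}$ are the values of $L_e$ on the corresponding translates of $\delta_1$ and $\delta_2$. Apart from $e$, the functional $L_e$ reads at most one point, and that point is smaller than $e$ in both coordinates. Therefore:

* $A_{ee'}=0$ if the first coordinate of $e$ is less than that of $e'$;
* $B_{ee'}=0$ if the second coordinate of $e$ is less than that of $e'$;
* $A_{ee}=\delta_1(z_0)$ and $B_{ee}=\delta_2(z_0)$.

Choose an additive character $\chi:K\to\mathbb C^\times$ with $\chi(\delta_1(z_0))\ne1$ and $\chi(\delta_2(z_0))\ne1$. It exists because the dual group of $K$ is not a union of two proper subgroups. Define
$$M_{ee'}=\sum_{s,t\in\{0,1\}}(-1)^{s+t}\chi(L_e\pi^{st}_{e'})
=\chi(L_e\pi_{e'}^{00})\,(1-\chi(A_{ee'}))\,(1-\chi(B_{ee'})).$$
The matrix $M$ is triangular in the lexicographic order and has nonzero diagonal, so it is invertible.

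Suppose that $\mu_0+\sum_{e\in E}\mu_e\chi(L_e\pi)=0$ for all $\pi\in\mathcal P$, with complex coefficients. The alternating sum over the four patterns $\pi_{e'}^{st}$ gives $\sum_e\mu_eM_{ee'}=0$ for every $e'$. So all $\mu_e$ vanish, and then $\mu_0=0$. We have shown:
$$\text{the functions }1\text{ and }\chi\circ L_e\ (e\in E)\text{ are linearly independent on }\mathcal P.\tag{3}$$
These functions factor through $L$, which proves (2). For $k=2$ this completes the proof.

**Step 2: counting inside the fibres of $L$.** Let $k=3$. By (2), applied to large squares, $\Omega$ is infinite. By (T3) there are $c',c''\in\Omega$ and a nonzero $\nu\in\mathbb R^2$ such that $\delta=c'-c''$ is a nonzero element of the $R$-module
$$V=\{h\in K^{\mathbb Z^2}:\langle\cdot,\nu\rangle\text{ is bounded below on the support of }h\}.$$

If $\langle u,\nu\rangle\ne0$ and $\alpha\neq0$, then $1-\alpha\mathbf X^u$ is injective on $V$, because an element of its kernel has support invariant under $\mathbb Zu$. Choose a period $v$ of $w$ with $\langle v,\nu\rangle\ne0$. The polynomial
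$$(1-\mathbf X^v)\prod_{i=1}^3(1-\alpha_i\mathbf X^{u_i})$$
annihilates $c$, hence all of $\Omega$, hence $\delta$. So some $u_i$ is perpendicular to $\nu$. The other three factors are then injective on $V$, and thus $\delta\in H_i$. Renumber so that $i=3$, and apply Step 1 with this numbering.

Let $r$ be the number of lines parallel to $u_3$ that meet $D$. Then $|E|=|D|-r$. The support of $\delta$ is a union of full lattice lines parallel to $u_3$, and one of them is lowest with respect to $\nu$.

Translate $c'$ and $c''$ together so that this lowest line falls in turn on each of the $r$ lines meeting $D$. This gives $r$ pairs of patterns in $\mathcal P$. The two patterns of each pair have the same image under $L$, since $\delta\in H_3$. The $r$ differences are linearly independent over $K$, since they are nonzero and their lowest nonzero lines are distinct.

Choose one base pattern in each nonempty fibre of $L|_{\mathcal P}$, and subtract it from the other patterns of that fibre. The resulting $|\mathcal P|-|L(\mathcal P)|$ vectors span every difference of two patterns in a common fibre. Hence $|\mathcal P|-|L(\mathcal P)|\ge r$. Together with (2), this gives
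$$|\mathcal P|\ge r+|E|+1=|D|+1.\qquad∎$$

## 4. Proofs of Theorems A and B

**Sufficiency in Theorem A.** Assume $(*)$, and let $c\in X_f$ have low complexity. By (T1) and Lemma 1, $c=w+\sum h_i$. Absorb every doubly periodic $h_i$ into $w$.

If at most one $h_i$ remains, then $c$ is periodic by (T2). Otherwise $m\ge2$, so $(*)$ gives $d_i=1$ for all $i$, and two or three summands remain. Proposition 2 then contradicts the low complexity of $c$.

**Necessity in Theorem A.** We first note the following.

(†) *If the support of $c$ lies in the union of two nonparallel lines and is infinite on each, then $c$ is not periodic.*

Indeed, a nonzero period $v$ is transverse to one of the lines. Take a support point $z$ on that line and off the other. The infinite set $z+\mathbb Zv$ lies in the support, but it meets each line at most once. This is impossible.

Now suppose $d_1d_2|\det(u_1,u_2)|>1$. On a lattice line parallel to $u_i$, the equation $\ell_ih=0$ is a two-sided linear recurrence in which $d_i$ consecutive values can be prescribed freely. We choose nonzero $h_i\in X_{\ell_i}$ for $i=1,2$, each supported on one such line, so that their supports are disjoint.

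* If $|\det(u_1,u_2)|>1$, use the lines $\mathbb Zu_1$ and $t+\mathbb Zu_2$, where $t\notin\mathbb Zu_1+\mathbb Zu_2$.
* Otherwise we may assume $d_1\ge2$. Use the lines $\mathbb Zu_1$ and $\mathbb Zu_2$, and prescribe $h_1(0)=0$ and $h_1(u_1)=1$.

Choose $M\ge1$ such that $Mu_i$ is a period of $h_i$ for $i=1,2$. The configuration $c=h_1+h_2$ lies in $X_f$ and is nonperiodic by (†).

No coset of $M(\mathbb Zu_1+\mathbb Zu_2)$ meets both supports. For if $z_1\in\operatorname{supp}h_1$, $z_2\in\operatorname{supp}h_2$ and $z_1-z_2=aMu_1+bMu_2$, then the point $z_1-aMu_1=z_2+bMu_2$ lies in both supports.

Let $D=\{aMu_1+bMu_2:0\le a,b<n\}$. Each $D$-pattern of $c$ is either zero, or a nonzero constant on a single row or column of this grid and zero elsewhere. For $n=2|K|$ we get
$$|\mathcal L_D(c)|\le1+2n(|K|-1)\le n^2=|D|.\qquad∎$$

**Proof of Theorem B.** Assume statement 2, and let $c\in X_f$ be such that $\tilde c$ has a nonzero annihilator. By (T1) and reduction modulo $p$, Lemma 1 applies. If $m\le1$, then $c$ is periodic.

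Let $p=m=2$ and suppose that $c$ is nonperiodic. Then $c$ satisfies the hypotheses of Proposition 2 with $k=2$. In this case $\chi(\pi(e))=1-2\tilde\pi(e)$. By (3), the functions $\pi\mapsto\tilde\pi(e)$, $e\in D$, are linearly independent on $\mathcal L_D(c)$ for every $D$. So $\tilde c$ has no nonzero annihilator, a contradiction.

Conversely, if statement 2 fails, one of the following cases holds.

* *Condition $(*)$ fails.* The low complexity example above violates statement 1, by (T1).
* *Condition $(*)$ holds, $p$ is odd and $m\ge2$.* For $i=1,2$, take $h_i\in X_{\ell_i}$ supported on $\mathbb Zu_i$ with $h_i(0)=1$. Then $c=h_1+h_2$ is nonperiodic by (†). Since $1+1<p$, we have $\tilde c=\tilde h_1+\tilde h_2$, which is annihilated by a product of two difference binomials.
* *Condition $(*)$ holds, $p=2$ and $m=3$.* We may assume that $g=(X-1)(Y-1)(XY-1)$ divides $f$. The integer configuration
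$$1_{y\ge0}+1_{x\ge y}-1_{x\ge0}$$
takes only the values 0 and 1, and $g$ annihilates it over $\mathbb Z$. Its reduction $c$ lies in $X_f$, and Proposition 2 applies to $c$. A nonzero period $v$ would give $|\mathcal L_{\{0,v\}}(c)|\le2$, so $c$ is nonperiodic. ∎

## 5. A rigid system of three sequences

For Theorem C we encode a computation in one-dimensional sequences that run in three directions and have few subwords. We then interleave these sequences on the cosets of a sublattice.

Let $\Pi=\{(x_1,x_2,x_3)\in\mathbb Z^3:x_1+x_2+x_3=0\}$, identified with $\mathbb Z^2$ through $(x_1,x_2)$. *Translating* by $\xi\in\Pi$ means replacing each sequence $a_i$ of index $i$ by $a_i(\cdot+\xi_i)$.

For a prime $p\ge5$, let $v_p$ be the $p$-adic valuation and let $U_p=(\mathbb Z/p^2\mathbb Z)^\times$. For $n\ne0$ put
$$\lambda_p(n)=n/p^{v_p(n)}\bmod p^2\ \in U_p.$$
Let $T_p\subset U_p^3$ be the set of triples that, in some order $(\alpha,\beta,\gamma)$, satisfy
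$$\alpha+\beta+p^e\gamma=0\quad\text{for some }e\ge0.$$
This set is invariant under permutations and under scaling by $U_p$. If $x\in\Pi$ has nonzero coordinates, then $(\lambda_p(x_i))_i\in T_p$, because the least of the three valuations occurs at least twice.

Fix a finite set $\mathcal S$ of primes, all at least 5, and an integer $k\ge0$. Put $Q=\prod_{p\in\mathcal S}p^{k+2}$. A *skeleton* is a family of sequences $a_i^p:\mathbb Z\to U_p$, for $i=1,2,3$ and $p\in\mathcal S$, that satisfies the following rules at every $x\in\Pi$.

* **(R1)** $(a_1^p(x_1),a_2^p(x_2),a_3^p(x_3))\in T_p$.
* **(R2)** $a_i^p(x_i)=\lambda_p(x_i)$ whenever $p^{k+1}\nmid x_i$.

The rules depend only on the symbols read and on $x\bmod Q$. So translation by $Q\Pi$ preserves them.

Skeletons exist. The choice $a_i^p=\lambda_p$, with any value at 0, satisfies the rules at every $x$ with nonzero coordinates. Translate it by $(jQ,jQ,-2jQ)$ and take a subsequential limit as $j\to\infty$. We call such a limit *standard*. Every finite subword of one of its sequences $a_i^p$ occurs in $\lambda_p$ on an interval avoiding 0.

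Say that level $t$ is *aligned* for $p$ if there is $\kappa_t\in U_p$ with $\kappa_t\equiv1\pmod p$ such that
$$a_i^p(p^tn)=\kappa_tn\qquad\text{for }i=1,2,3\text{ and all }n\text{ prime to }p.$$

**Lemma 3.** *For every skeleton and every $J\ge k$, some translate by an element of $Q\Pi$ has levels $0,\dots,J$ aligned for all $p\in\mathcal S$.*

*Proof.* By (R2), levels $0,\dots,k$ are aligned. Translation by $p^{t+2}\Pi$ preserves the alignment of every level at most $t$. It suffices to prove the following claim for a single prime $p$.

*Claim. If level $t$ is aligned, then level $t+1$ is aligned after a translation by an element of $p^{t+2}\Pi$.*

Indeed, iterating the claim gives $\xi^{(p)}\in p^{k+2}\Pi$ that aligns all levels up to $J$ for $p$. The Chinese remainder theorem gives $\xi\in\Pi$ congruent to $\xi^{(p)}$ modulo $p^{J+2}\Pi$ for every $p\in\mathcal S$. This $\xi$ lies in $Q\Pi$ and works for all the primes.

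To prove the claim, put $b_i(n)=\kappa_t^{-1}a_i^p(p^tn)$. These sequences satisfy (R1), and $b_i(n)=n$ whenever $p\nmid n$.

*First digit.* We show that $b_i(pn)\equiv n\pmod p$ whenever $p\nmid n$. By symmetry take $i=3$, and let $\gamma=b_3(pn)$. Choose an integer $x\not\equiv0,\pm\gamma\pmod p$. Rule (R1) at the point $(x,-x-pn,pn)$ gives
$$(x,\,-x-pn,\,\gamma)\in T_p.$$
Modulo $p$, the sum of all three entries is nonzero, and so is the sum of $\gamma$ with either other entry. Hence the defining relation must be $-pn+p^e\gamma=0$ in $\mathbb Z/p^2\mathbb Z$, with $e\ge1$. This forces $e=1$ and $\gamma\equiv n\pmod p$.

*Second digit.* For $p\nmid n$, write $b_i(pn)=n+p\,g_i(n)$ with $g_i(n)\in\mathbb F_p$. Suppose $p\nmid xy(x+y)$. At the point $(px,py,-px-py)$, no two of the three symbols sum to zero modulo $p$. So (R1) says that all three sum to zero, that is,
$$g_1(x)+g_2(y)+g_3(-x-y)=0.\tag{4}$$

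Fix $h\in\mathbb Z$. If $x,\ x+h,\ y,\ y+h$ and $x+y+h$ are all prime to $p$, then (4) at $(x+h,y)$ and at $(x,y+h)$ gives
$$g_1(x+h)-g_1(x)=g_2(y+h)-g_2(y).\tag{5}$$
Call an integer $x$ admissible if $p\nmid x(x+h)$. For two admissible $x,x'$ there is a common $y$ for which (5) applies, since $y$ need only avoid the four residues $0,-h,-x-h,-x'-h$. So $g_1(x+h)-g_1(x)$ has the same value $\Delta(h)$ for all admissible $x$.

For each admissible $y$ there is an $x$ for which (5) applies, since $x$ need only avoid three residues. Hence $g_2(y+h)-g_2(y)=\Delta(h)$. By symmetry the same holds for $g_3$.

Choosing $x\not\equiv0,-h,-h-h'\pmod p$ shows that $\Delta(h+h')=\Delta(h)+\Delta(h')$. Therefore
$$g_i(n)=\mu n+\eta_i$$
for some constants $\mu,\eta_i\in\mathbb F_p$. Equation (4) at $x=y=1$ gives $\sum\eta_i=0$, so $(\eta_i)$ lifts to an element $\eta\in\Pi$. For $p\nmid n$ we now have
$$b_i(pn-p^2\eta_i)=(n-p\eta_i)+p(\mu n+\eta_i)=(1+p\mu)n.$$
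Thus translation by $-p^{t+2}\eta$ aligns level $t+1$, with $\kappa_{t+1}=\kappa_t(1+p\mu)$. ∎

Aligned skeletons let us compare valuations by a local test. Say that $(\alpha,\beta,\gamma)\in U_p^3$ *signals* $-1$, $0$ or $1$ if $\alpha\not\equiv\pm\beta\pmod p$ and $-\gamma$ equals $p\alpha+\beta$, $\alpha+\beta$ or $\alpha+p\beta$, respectively.

**Lemma 4.** *Let $x,y,z$ be nonzero integers with $x+y+z=0$, and let $e\in\{-1,0,1\}$.*

1. *If $(\lambda_p(x),\lambda_p(y),\lambda_p(z))$ signals $e$, then $v_p(y)-v_p(x)=e$.*
2. *Suppose that $v_p(y)-v_p(x)=e$, that $\lambda_p(x)\not\equiv\pm\lambda_p(y)\pmod p$, and that levels $v_p(x)$ and $v_p(y)$ are aligned for $p$. Then $(a_i^p(x),a_j^p(y),a_3^p(z))$ signals $e$ whenever $\{i,j\}=\{1,2\}$.*

*Proof.* (1) Put $\alpha=\lambda_p(x)$ and $\beta=\lambda_p(y)$. Since $\alpha+\beta$ is a unit, the value $-\lambda_p(z)=\lambda_p(x+y)$ is
$$\beta,\qquad p\alpha+\beta,\qquad\alpha+\beta,\qquad\alpha+p\beta,\qquad\alpha$$
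according as $v_p(y)-v_p(x)$ is at most $-2$, equal to $-1$, $0$ or $1$, or at least $2$. These five values are distinct modulo $p^2$, because $\alpha$ and $\beta$ are units that differ modulo $p$.

(2) Let $t=\min(v_p(x),v_p(y))$. The hypotheses give $v_p(z)=t$. Write $(\alpha,\beta,\gamma)$ for the triple in question. Since every $\kappa$ is 1 modulo $p$, we have $\alpha\not\equiv\pm\beta\pmod p$.

If $e=0$, then $-\gamma=\kappa_t(\lambda_p(x)+\lambda_p(y))=\alpha+\beta$. If $e=1$, then
$$-\gamma=\kappa_t(\lambda_p(x)+p\lambda_p(y))=\alpha+p\beta,$$
because $p\kappa_t=p\kappa_{t+1}$. The case $e=-1$ is symmetric. ∎

## 6. Simulating a counter machine

A two-counter machine has a finite state set $S$ and an initial state $s_0$. Its next instruction depends on its state and on which counters are zero. An instruction is either *halt* or a triple $(s',e_5,e_7)\in S\times\{-1,0,1\}^2$. The triple sets the state to $s'$ and adds $e_5$ and $e_7$ to the two counters. A zero counter is never decremented.

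By Minsky's theorem [Mi], we can fix a machine for which it is undecidable, given $k$, whether the run from state $s_0$ with counters $(k,0)$ halts.

Fix a prime $\rho>7$. Take $\mathcal S=\{\rho,5,7\}$, and use the input $k$ as the parameter $k$ of Section 5. Put
$$\mathbf v(x)=(v_\rho(x),v_5(x),v_7(x)).$$
Let $s_t$ be the state at time $t$, and let $\mathbf n_t$ be the triple consisting of $t$ and the two counter values at time $t$. Thus $\mathbf n_0=(0,k,0)$.

A *solution* is a skeleton together with sequences $\sigma_1,\sigma_2:\mathbb Z\to S\cup\{\square\}$, where $\square$ is a blank symbol, that satisfy two more rules at every $x\in\Pi$.

* **(R3)** If $\mathbf v(x_1)=(0,k,0)$, then $\sigma_1(x_1)=s_0$.
* **(R4)** Let $\{i,j\}=\{1,2\}$ and suppose $\sigma_i(x_i)=s\in S$. Take the instruction for state $s$, treating the first counter as zero exactly when $5\nmid x_i$ and the second as zero exactly when $7\nmid x_i$. This instruction must not be *halt*. Write it as $(s',e_5,e_7)$ and put $e_\rho=1$. If $(a_i^p(x_i),a_j^p(x_j),a_3^p(x_3))$ signals $e_p$ for all $p\in\mathcal S$, then $\sigma_j(x_j)=s'$.

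These rules also depend only on the symbols read and on $x\bmod Q$.

When the machine does not halt, define $\sigma$ on the nonzero integers by
$$\sigma(x)=\begin{cases}s_t&\text{if }\mathbf v(x)=\mathbf n_t\text{ for some }t,\\ \square&\text{otherwise.}\end{cases}$$
This is well defined, since necessarily $t=v_\rho(x)$.

**Proposition 5.** *A solution exists if and only if the machine does not halt on input $k$. In that case there is a solution whose skeleton is standard and in which every finite subword of $\sigma_1$ and $\sigma_2$ occurs in $\sigma$ on an interval avoiding 0.*

*Proof.* Suppose the machine does not halt. Put $a_i^p=\lambda_p$ and $\sigma_i=\sigma$, with arbitrary values at 0. Rules (R1)–(R3) hold at every $x\in\Pi$ with nonzero coordinates.

We check (R4) at such a point. If $\sigma(x_i)\ne\square$, then $\mathbf v(x_i)=\mathbf n_t$ for some $t$. The instruction in (R4) is then the one executed at time $t$, so it is not *halt*. If all three signals occur, Lemma 4(1) gives $\mathbf v(x_j)=\mathbf n_{t+1}$. Hence $\sigma(x_j)=s_{t+1}$, as required.

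A subsequential limit of the translates by $(nQ,nQ,-2nQ)$, as $n\to\infty$, is a solution of the stated kind.

Conversely, suppose that a solution exists and that the instruction at time $\tau$ is *halt*. By Lemma 3 we may assume that levels $0,\dots,k+\tau$ are aligned for all three primes. We show by induction that for each $t\le\tau$ there are $i\in\{1,2\}$ and an integer $x$ with
$$\mathbf v(x)=\mathbf n_t,\qquad\sigma_i(x)=s_t.$$

For $t=0$, take $i=1$ and $x=5^k$, and use (R3).

Given $i$ and $x$ for some $t<\tau$, use the Chinese remainder theorem to choose $y$ with
$$\mathbf v(y)=\mathbf n_{t+1},\qquad \lambda_p(y)\not\equiv\pm\lambda_p(x)\pmod p\quad\text{for all }p\in\mathcal S.$$
This is possible because each $p\ge5$. Note that $x+y\neq0$, since $v_\rho(x)\ne v_\rho(y)$. Consider the point of $\Pi$ with $x_i=x$ and $x_j=y$, where $\{i,j\}=\{1,2\}$. All entries of $\mathbf n_t$ and $\mathbf n_{t+1}$ are at most $k+\tau$, so Lemma 4(2) supplies the three signals. Rule (R4) gives $\sigma_j(y)=s_{t+1}$.

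At $t=\tau$, the instruction in (R4) is *halt*. This is a contradiction. ∎

## 7. Proof of Theorem C(1) and C(2)

Call an SFT $Z\subseteq(\{0,1\}^r)^{\mathbb Z^2}$ *striped* if, in each of its elements, each of the $r$ binary tracks has the form $g(x)$, $g(y)$ or $g(-x-y)$. We call these sequences $g$ the *track sequences* of the element.

**Lemma 6.** *Let $Z$ be a striped SFT with $r\ge1$ tracks, and put $N=r+2$. From a description of $Z$ one can compute a constant $C_Z$ with the following property. Given $n\ge1$ and a nonempty set $W\subseteq\{0,1\}^{2n-1}$, one can compute $D$ and $\mathcal A\subseteq\{0,1\}^D$ such that:*

1. *$|D|\ge n^2$, $|\mathcal A|\le C_Z|W|$, and $\Sigma(D,\mathcal A)\subseteq X_{F_N}$.*
2. *If $Z$ is empty, so is $\Sigma(D,\mathcal A)$. If $Z$ has no periodic element, neither does $\Sigma(D,\mathcal A)$.*
3. *If some element of $Z$ has all length $2n-1$ subwords of its track sequences in $W$, then $\Sigma(D,\mathcal A)\ne\emptyset$.*

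*Proof.* Encode a symbol $(b_1,\dots,b_r)$ by a binary block on $\{0,\dots,N-1\}^2$. Put 1 throughout row 0 and column 0, put $b_i$ at $(i,i)$ for $1\le i\le r$, and put 0 elsewhere. Let $\widehat Z$ be the set of all translates of the encodings of elements of $Z$.

In an encoding, every $N\times N$ window has exactly one row and one column consisting entirely of ones, because the other rows and columns contain at most two ones. So each such window determines the position of the block grid.

Suppose $Z$ is defined by allowed $b\times b$ patterns, and let $B=\{0,\dots,(b+1)N-1\}^2$. Call a $B$-pattern *legal* if it occurs in the encoding of a $(b+2)\times(b+2)$ array all of whose $b\times b$ subarrays are allowed. All $B$-patterns of elements of $\widehat Z$ are legal.

Conversely, suppose all $B$-patterns of a configuration are legal. Adjacent $B$-windows share an $N\times N$ square, so they determine the same block grid. The configuration therefore decodes globally. Every $b\times b$ group of blocks lies in a $B$-window, so the decoded configuration lies in $Z$. Thus the legal $B$-patterns define $\widehat Z$.

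On each coset of $N\mathbb Z^2$, an element of $\widehat Z$ is constant or is a copy of one track. Its restriction to that coset is therefore invariant under $(N,0)$, $(0,N)$ or $(N,-N)$. Summing over the cosets gives $\widehat Z\subseteq X_{F_N}$.

Let $G=N\cdot\{0,\dots,n-1\}^2$ and $D=B\cup G$. Let $\mathcal A$ consist of the patterns $\pi$ on $D$ that satisfy both of the following conditions.

* The restriction $\pi|_B$ is legal.
* The function $(x,y)\mapsto\pi(Nx,Ny)$ on $\{0,\dots,n-1\}^2$ is constant, or equals $\omega_x$, $\omega_y$ or $\omega_{2n-2-x-y}$ for some word $\omega_0\cdots\omega_{2n-2}\in W$.

Then $|\mathcal A|\le2^{|B|}(3|W|+2)$, so we may take $C_Z=5\cdot2^{|B|}$.

The first condition gives $\Sigma(D,\mathcal A)\subseteq\widehat Z$. This proves (1) and the first half of (2). If an encoding has period $v$, it also has period $Nv$, and then the decoded configuration has period $v$. This proves the second half of (2). Finally, the encoding of an element as in (3) satisfies both conditions at every position. ∎

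### Skeletons and solutions as striped SFTs

Write the symbols $a_i^p(x_i)$ in binary, together with the symbols $\sigma_i(x_i)$ in the case of solutions. Add two *clock* tracks, the indicators of $Q\mid x_1$ and $Q\mid x_2$. Let $Z$ be the set of all translates of the configurations obtained in this way from skeletons, or from solutions.

Then $Z$ is a striped SFT with a computable description. Constancy of a track along its direction is a local condition. So is the requirement that each clock sequence have exactly one 1 in every $Q$ consecutive places. The clocks in a $Q\times Q$ window determine the position modulo $Q$, which makes (R1)–(R4) local as well. The number of tracks does not depend on $k$.

### Counting subwords

For each of our sequences we need a short list, which can be computed, containing all its subwords of length $\ell$. Passing to a binary track does not increase the size of such a list.

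**(W1)** For a clock sequence, $Q$ words suffice.

**(W2)** For $\lambda_p$ on intervals avoiding 0, $p^4\ell$ words suffice.

Let $p^j$ be the least power of $p$ with $p^j\ge\ell$. An interval of length $\ell$ contains at most one multiple of $p^j$. At all its other points, $\lambda_p(x)$ is determined by $x\bmod p^{j+1}$. List the words obtained from every starting residue and every symbol at the exceptional place. There are at most $p^{j+1}p^2\le p^4\ell$ of them.

**(W3)** For $\sigma$ on intervals avoiding 0, and $\ell=\rho^h$, it suffices to use $(|S|+1)\,35^k(35\rho)^h$ words. The list can be computed from the first $h$ steps of the machine.

An interval of length $\rho^h$ contains exactly one multiple of $\rho^h$. At any other point $x$ we have $t=v_\rho(x)<h$, and both counters at time $t$ are less than $k+h$. Hence $\sigma(x)$ is determined by the first $h$ steps and by $x\bmod\rho^h35^{k+h}$. List all starting residues and all symbols at the exceptional place, as before.

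### Proof of Theorem C(1)

Take $\mathcal S=\{5\}$ and $k=0$, and let $Z$ be the SFT of skeletons.

Suppose some $a_i^5$ has a period $\ell>0$. Translation preserves this period, so by Lemma 3 we may assume that level $v_5(\ell)$ is aligned. Then
$$a_i^5(2\ell)=2a_i^5(\ell)\ne a_i^5(\ell),$$
a contradiction. Thus $a_1^5$ and $a_2^5$ are both nonperiodic in every skeleton, and $Z$ has no periodic element.

By (W1) and (W2), the length $2n-1$ subwords of the track sequences of a standard skeleton lie in a set $W$ of size $O(n)$. Lemma 6 gives a nonempty $\Sigma(D,\mathcal A)\subseteq X_{F_N}$ with no periodic element, where $|D|\ge n^2$ and $|\mathcal A|=O(n)$. ∎

### Proof of Theorem C(2)

We may assume that $\varepsilon$ is rational and at most $1/2$. Fix a prime $\rho$ with $\rho^{2\varepsilon}>35$. Given $k$, let $Z_k$ be the SFT of solutions. The number $N$ in Lemma 6 does not depend on $k$.

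Let $h\ge1$ and $n=(\rho^h+1)/2$, so that $2n-1=\rho^h$. Use the lists (W1)–(W3) to form $W$ in Lemma 6. The resulting instance satisfies
$$|\mathcal A|\le C_k(35\rho)^h,\qquad |D|\ge\rho^{2h}/4,$$
where $C_k$ is computable from $k$ and does not depend on $h$. Since $35\rho<\rho^{1+2\varepsilon}$, we can compute an $h$ such that
$$C_k(35\rho)^h\le(\rho^{2h}/4)^{1/2+\varepsilon}.$$

Run the machine for $h$ steps. If it halts within this time, output any shape with $\mathcal A=\emptyset$. Otherwise compute the lists and output the instance $(D,\mathcal A)$ of Lemma 6. In both cases $|\mathcal A|\le|D|^{1/2+\varepsilon}$ and $\Sigma(D,\mathcal A)\subseteq X_{F_N}$.

If the machine halts at any time, then $Z_k$ is empty by Proposition 5, and so the output subshift is empty. If the machine never halts, Proposition 5 and Lemma 6(3) show that the output subshift is nonempty. This reduces an undecidable halting problem to the stated emptiness problem. ∎

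## 8. Sharpness: proof of Theorem C(3)

**Lemma 7.** *If $|\mathcal L_D(c)|\le|D|^{1/2}$ for some shape $D$, then $c$ is periodic.*

*Proof.* Embed the alphabet in a finite field $K$. By (T1), $c$ is annihilated by a product $\ell_1\cdots\ell_m$ of line polynomials in pairwise nonparallel directions $u_i$. Choose $m$ minimal. If $m\le1$, then $c$ is periodic, so suppose $m\ge2$.

A point of $D$ is determined by the two lines through it parallel to $u_1$ and $u_2$. So $D$ meets at least $|D|^{1/2}$ lines in one of these directions, say $u_1$. Let $D'\subseteq D$ contain exactly one point from each of these lines.

Then $|\mathcal L_{D'}(c)|\le|D'|$, so the $D'$-patterns of $c$ lie in an affine hyperplane of $K^{D'}$. Hence $gc$ is constant for some nonzero $g$ supported in $-D'$.

On each line parallel to $u_1$, a multiple of a line polynomial in direction $u_1$ has either no terms or at least two. So $g$ has no line polynomial factor in that direction. Thus $(\mathbf X^{u_2}-1)g$ annihilates $c$ and is coprime to $\ell_1$.

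By (T2), $\ell_2\cdots\ell_mc$ is doubly periodic, so it is annihilated by some $\mathbf X^{Mu_2}-1$ with $M\ge1$. Then $c$ is annihilated by a product of line polynomials in $m-1$ directions. This contradicts minimality. ∎

**Lemma 8.** *Let $c=h_1+h_2$ over $K$, where $h_1$ and $h_2$ have independent periods $t_1$ and $t_2$. For every shape $D$ there is a doubly periodic $c'$ with $\mathcal L_D(c')\subseteq\mathcal L_D(c)$.*

*Proof.* Let $F$ be a set of coset representatives for $\mathbb Zt_1+\mathbb Zt_2$. The configuration $h_1$ is described by the sequence $j\mapsto h_1(\cdot+jt_2)|_F$ over a finite alphabet. For any $n$, some word of length $n$ occurs twice in this sequence. Repeating the stretch between the two starting positions gives a periodic sequence with no new words of length $n$.

For large $n$ this yields a doubly periodic $h_1'$ that agrees, on each translate of $D$, with some $h_1(\cdot+jt_2)$. In the same way there is a doubly periodic $h_2'$ that agrees, on each translate of $D$, with some $h_2(\cdot+it_1)$. On that translate, $c'=h_1'+h_2'$ agrees with $c(\cdot+it_1+jt_2)$. ∎

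Now let $c\in\Sigma(D,\mathcal A)$. Under the first hypothesis of Theorem C(3), $c$ is periodic by Lemma 7. After embedding the alphabet in a finite field, Lemma 8 applies with $h_2=0$. Under the second hypothesis, Lemma 8 applies by (T1), Lemma 1 and (T2), after absorbing $w$ into $h_1$ and taking any missing summand to be zero. In both cases $\Sigma(D,\mathcal A)$ contains a doubly periodic configuration.

Decidability follows by Wang's argument [Wa]. Search in parallel for a doubly periodic element and for a finite square that admits no valid filling. Exactly one of the two searches terminates. ∎
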